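\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\uu{{\mathbf u}}
\def\vv{{\mathbf v}}
\def\bb{{\mathbf b}}
\def\ff{{\mathbf f}}
\def\ee{{\mathbf e}}
\def\hh{{\mathbf h}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\grad{\nabla}
\def\eps{\varepsilon}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Global regularity in flocking hydrodynamics]{Global regularity in multi-dimensional flocking hydrodynamics with local alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{92D25, 35Q35, 76N10}
\keywords{flocking, alignment, hydrodynamics, global regularity, large data, Motsch-Tadmor model.}

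\begin{abstract}
We study Eulerian alignment in the regime of local dissipation, which arises from the Cucker-Smale and Motsch-Tadmor models when the range of interaction tends to zero. We prove that the Motsch-Tadmor hydrodynamics, with isothermal pressure or without pressure, has no critical threshold in this regime. In every space dimension, all smooth non-vacuum data which tend to a constant state at infinity give rise to global smooth solutions. No smallness or symmetry is assumed. For the Cucker-Smale model, a Navier-Stokes system with viscosity $\rho^2$, we show that with quadratic pressure or without pressure the only possible singularity is the formation of vacuum. We then return to nonlocal alignment. On the torus, an arbitrarily weak local Motsch-Tadmor term enforces global regularity and fast flocking of all smooth non-vacuum pressure-less solutions. In the whole space, the lifespan of the isothermal nonlocal Motsch-Tadmor system tends to infinity in the short-range limit.
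\end{abstract}

\maketitle

\section{Introduction}

The density $\rho(\x,t)$ and the velocity $\uu(\x,t)$ of a large crowd of aligning agents are modeled by
\begin{subequations}\label{eq:first}
\begin{align}
\rho_t+\dv(\rho\uu)&=0,\qquad \x\in\RR^n,\ t\geq0,\\
\uu_t+\uu\cdot\grad\uu+\grad p&=\int a(\x,\y)(\uu(\y)-\uu(\x))\rho(\y)d\y.
\end{align}
\end{subequations}
Given an influence function $\phi$, the two standard interaction kernels are those of Cucker and Smale (CS) \cite{CS} and of Motsch and Tadmor (MT) \cite{MT},
\begin{equation}\label{eq:kernels}
a_{CS}(\x,\y)=\phi(|\x-\y|),\qquad
a_{MT}(\x,\y)=\frac{\phi(|\x-\y|)}{\int\phi(|\x-\z|)\rho(\z)d\z}.
\end{equation}
Tadmor and Tan \cite{TT} proved that strong pressure-less solutions of both models flock when $\phi$ has a divergent tail. This made the existence of strong solutions the central question. They distinguished three regimes, and we recall what is known in each.

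\textit{\#1. Nonlocal alignment.} For bounded $\phi$, regularity is decided by critical thresholds. Thresholds for both models in one and two dimensions were found in \cite{TT}. For the CS model, the sharp one-dimensional threshold is due to \cite{CCTT}, and the two-dimensional one was improved in \cite{HeT}. Large super-critical data do break down; see \cite{TT,CT}.

\textit{\#2. Fractional dissipation.} For $\phi(r)=r^{-n-\alpha}$, $0<\alpha<2$, the pressure-less CS model has no threshold in one dimension: all smooth periodic non-vacuum data are globally regular \cite{ST,DKRT}. In higher dimensions, global regularity is known for unidirectional flows \cite{LS,TX} and for small data \cite{S19,DMPW}. With pressure, large data were treated in one dimension \cite{CDS}, and small data in several dimensions \cite{CTT,BMTX}.

\textit{\#3. Local dissipation.} Let $\phi$ be compactly supported with $\int\phi(|\hh|)d\hh=1$. Shrink the range of interaction to $\eps$ and raise its strength to $\eps^{-2}$. As $\eps\to0$, Taylor expansion shows that the alignment force tends to
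\[
\nu(\rho)\cL\uu,\qquad \cL\uu:=\frac1{\rho^2}\dv(\rho^2\grad\uu)=\Delta\uu+2\grad\log\rho\cdot\grad\uu,
\]
where, with $\nu_*:=\frac1{2n}\int|\hh|^2\phi(|\hh|)d\hh$,
\begin{equation}\label{eq:nus}
\nu(\rho)=\nu_*\rho\quad\text{(CS model)},\qquad\qquad \nu(\rho)\equiv\nu_*\quad\text{(MT model)}.
\end{equation}
The CS limit is a compressible Navier-Stokes system with degenerate viscosity $\rho^2$ \cite{TT}. Systems with degenerate viscosity are well studied in one dimension \cite{MV,CDNP}. In several dimensions, smooth solutions of the Navier-Stokes equations may implode when the viscosity is constant or depends weakly on the density \cite{MRRS,CLZ}. Large strong solutions have been constructed in special situations, such as the planar periodic model of \cite{VK} or under spherical symmetry \cite{CZZ}.

We are not aware of a result, in any of these three regimes, which gives global smooth solutions for general large data in dimension $n\geq2$. The purpose of this paper is to prove one in the third regime. Our main system is
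\begin{subequations}\label{eq:main}
\begin{align}
\rho_t+\dv(\rho\uu)&=0,\label{eq:rho}\\
\uu_t+\uu\cdot\grad\uu+\kappa\,\nu(\rho)\grad\log\rho&=\nu(\rho)\cL\uu,\label{eq:u}
\end{align}
subject to smooth non-vacuum initial data,
\begin{equation}\label{eq:IC}
\log\rho_0,\ \uu_0\in H^\infty(\RR^n):=\bigcap_sH^s(\RR^n).
\end{equation}
\end{subequations}
The constant $\kappa\geq0$ measures the pressure. In the MT model the pressure is isothermal, $p=\kappa\nu_*\log\rho$, which is the law produced by kinetic flocking models with noise \cite{KMT}. In the CS model, $\rho\grad p$ is the gradient of a multiple of $\rho^2$. Unless stated otherwise, $\nu$ is smooth on $(0,\infty)$ and satisfies
\begin{equation}\label{eq:H}\tag{H}
\nu(\rho)\geq\nu_0>0,\qquad |\rho\nu'(\rho)|+|\rho^2\nu''(\rho)|\leq\nu_1\nu(\rho).
\end{equation}
This covers the MT model and the mixed models $\nu=\nu_0+\nu_*\rho$. It also covers the CS model as long as $\rho$ stays away from zero.

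Our main result, theorem \ref{thm:main}, states that \eqref{eq:main} is globally regular for all data, in every dimension. The proof has three ingredients.

The first is an identity for $q=\Delta\rho/\rho$, which is transported up to a source quadratic in the velocity. For the CS model this is the local form of the quantity introduced in \cite{CCTT} and used in \cite{ST,DKRT,HeT}. Its source vanishes in one dimension, and it has been the main obstacle in higher dimensions; see \cite{TX}. We show that a corrected form of the identity holds for the MT model as well.

The second is to read $\Delta\rho=q\rho$ as a Schr\"odinger equation for the density. By Harnack's inequality, $\log\rho$ varies only on scales larger than $\|q\|_\infty^{-1/2}$, however small or large $\rho$ may be. A bounded velocity is smooth on the same scale. The quadratic source is therefore \emph{linear} in $\|q\|_\infty$.

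The third is the observation that $\cL\x=2\grad\log\rho$. The pressure in \eqref{eq:u} is thus an alignment force, and $\uu-\frac\kappa2\x$ obeys a maximum principle. We combine this with a bound on the speed at which large disturbances invade the far field.

We state our results in section \ref{sec:results}. Section \ref{sec:scale} contains the identity and the local estimates. In section \ref{sec:bounded} we prove that a bounded velocity implies regularity, and in section \ref{sec:pressure} we bound the velocity in the presence of pressure. Flocking is proved in section \ref{sec:flock}, and the short-range limit in section \ref{sec:short}.

\section{Statement of main results}\label{sec:results}

By a \emph{strong solution} on a time interval we mean a solution for which $(\log\rho,\uu)$ is continuous in time with values in $H^s$, for every $s$. In particular, $\rho$ is bounded above and below on compact time intervals.

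\subsection{Global regularity for the Motsch-Tadmor model}

\begin{thm}[Global regularity for arbitrary data]\label{thm:main}
Let $n\geq1$ and $\kappa\geq0$, and assume \eqref{eq:H}. For all initial data \eqref{eq:IC}, system \eqref{eq:main} has a unique strong solution on $[0,\infty)$. In particular, this holds for the local MT model
\begin{equation}\label{eq:MTlocal}
\rho_t+\dv(\rho\uu)=0,\qquad
\uu_t+\uu\cdot\grad\uu+c^2\grad\log\rho=\frac{\nu_*}{\rho^2}\dv(\rho^2\grad\uu),
\end{equation}
with any $\nu_*>0$ and any sound speed $c\geq0$.
\end{thm}

\begin{rem}
The MT model conserves neither momentum nor a known energy, and the proof uses no such quantity. The constant $\nu_*$ may be arbitrarily small. Shocks, implosion and finite-time formation of vacuum are all excluded.
\end{rem}

\subsection{Vacuum is the only obstruction for the Cucker-Smale model}

\begin{thm}[Continuation away from vacuum]\label{thm:CS}
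Let $n\geq1$, $\nu_*>0$ and $p_0\geq0$. Let $[0,T_c)$ be the maximal interval of existence of the strong solution of
\begin{equation}\label{eq:CSlocal}
\rho_t+\dv(\rho\uu)=0,\qquad
(\rho\uu)_t+\dv(\rho\uu\otimes\uu)+p_0\grad\rho^2=\nu_*\dv(\rho^2\grad\uu),
\end{equation}
with data \eqref{eq:IC}. If $T_c<\infty$, then $\displaystyle\liminf_{t\to T_c}\inf_{\x}\rho(\x,t)=0$.
\end{thm}

\begin{rem}
No upper bound on the density and no bound on the velocity is assumed. The closest result known to us is one-dimensional: it is shown in \cite{CDNP} that, for a class of degenerate viscosities, singularities can only be caused by vacuum.
\end{rem}

\subsection{Flocking without critical thresholds}
We next combine local and nonlocal alignment on the torus $\TT^n$, as was done in one dimension in \cite{CDS}:
\begin{equation}\label{eq:hybrid}
\rho_t+\dv(\rho\uu)=0,\qquad
\uu_t+\uu\cdot\grad\uu=\nu(\rho)\cL\uu+\int_{\TT^n}a(\x,\y)(\uu(\y)-\uu(\x))\rho(\y)d\y.
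\end{equation}
Here $a$ is either kernel in \eqref{eq:kernels}, with $\phi(|\x-\y|)$ replaced by a smooth positive periodic function $\phi(\x-\y)$. Set
\[
\mu:=\min\phi\cdot\int_{\TT^n}\rho_0\,d\x\quad\text{(CS kernel)},\qquad\qquad
\mu:=\frac{\min\phi}{\max\phi}\quad\text{(MT kernel)}.
\]

\begin{thm}[All data flock]\label{thm:flock}
Assume \eqref{eq:H}. For all smooth periodic $\rho_0>0$ and $\uu_0$, system \eqref{eq:hybrid} has a unique global strong solution. There are a constant vector $\uu_\infty$ and a positive profile $\rho_\infty\in C^{1,1/2}(\TT^n)$ such that
\[
\|\uu(\cdot,t)-\uu_\infty\|_{C^2}+\|\rho(\cdot,t)-\rho_\infty(\cdot-t\uu_\infty)\|_{L^\infty}\leq Ce^{-\mu t}.
\]
\end{thm}

\begin{rem}
Without the local term, global regularity requires sub-critical data. Theorem \ref{thm:flock} shows that a local MT term of any strength removes this restriction in every dimension.
\end{rem}

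\subsection{Short-range nonlocal alignment with pressure}
Finally, we return to the purely nonlocal MT system \eqref{eq:first}. Let $\phi\geq0$ be bounded and compactly supported, with $\int\phi(|\hh|)d\hh=1$, and consider
\begin{equation}\label{eq:eps}
\begin{split}
\rho_t+\dv(\rho\uu)&=0,\\
\uu_t+\uu\cdot\grad\uu+c^2\grad\log\rho&=\frac1{\eps^2}\,\frac{\int\phi(|\x-\y|/\eps)(\uu(\y)-\uu(\x))\rho(\y)d\y}{\int\phi(|\x-\y|/\eps)\rho(\y)d\y}.
\end{split}
\end{equation}

\begin{thm}[Short-range limit on arbitrary time intervals]\label{thm:short}
Let $c>0$, and let $(\rho,\uu)$ be the global solution of \eqref{eq:MTlocal} with data \eqref{eq:IC}. For every $T>0$ and every integer $s>n/2+2$ there exist $\eps_0,C>0$ with the following property. For $\eps\leq\eps_0$, system \eqref{eq:eps} with the same data has a strong solution $(\rho_\eps,\uu_\eps)$ on $[0,T]$, and
\[
\sup_{t\leq T}\big(\|\log\rho_\eps-\log\rho\|_{H^s}+\|\uu_\eps-\uu\|_{H^s}\big)\leq C\eps^2.
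\]
\end{thm}

\begin{rem}
We point out what is not proved here. We do not settle the large-data problem in the fractional regime. For dissipation of order $\alpha<2$, the scaling count behind our proof gives a source of size $\|q\|_\infty^{2/\alpha}$, which is no longer linear. We do not decide whether vacuum forms in \eqref{eq:CSlocal}. Finally, the bound on the velocity uses the particular pressure law in \eqref{eq:u}.
\end{rem}

\section{The density dictates the smallest scale}\label{sec:scale}

\subsection{General considerations}
Throughout, we write
\[
D_t=\partial_t+\uu\cdot\grad,\qquad \theta=\log\rho,\qquad \bb=\grad\theta,\qquad q=\frac{\Delta\rho}{\rho}.
\]
Systems \eqref{eq:main} and \eqref{eq:hybrid} both take the form
\begin{equation}\label{eq:gen}
D_t\theta=-\dv\uu,\qquad D_t\uu=\nu(\rho)(\cL\uu-\kappa\bb)+\ff.
\end{equation}
For \eqref{eq:main} we have $\ff=0$. For \eqref{eq:hybrid} we have $\kappa=0$, and we regard all functions as periodic on $\RR^n$. In that case
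\begin{equation}\label{eq:f}
\ff=\ff_0-a_0\uu,\qquad \|\ff_0\|_{C^1}\leq C\|\uu\|_{L^\infty},\qquad\|a_0\|_{C^1}\leq C,
\end{equation}
where $\ff_0=\int a(\cdot,\y)\uu(\y)\rho(\y)d\y$ and $a_0=\int a(\cdot,\y)\rho(\y)d\y$. The constant depends only on $\phi$ and on the conserved mass.

System \eqref{eq:gen} couples a transport equation to a uniformly parabolic one. Local existence and uniqueness in $H^s$, $s>n/2+2$, are classical for such systems \cite{VH}. They do not require \eqref{eq:H}, but only that $\nu$ be smooth and positive. Let $[0,T_c)$ be the maximal interval of existence.

\begin{lem}[Continuation]\label{lem:cont}
If $\bb$, $\uu$, $\grad\uu$ and $\grad^2\uu$ are bounded on $[0,T)$, where $T\leq T_c$ is finite, then $T<T_c$.
\end{lem}
\begin{proof}
Since $D_t\theta=-\dv\uu$, the function $\theta$ is bounded, so $\nu$ is bounded above and below. Let $\|\cdot\|_s$ denote the $H^s$ norm. By the Moser product and commutator inequalities, the terms $2\nu\bb\cdot\grad\uu$, $\kappa\nu\bb$, $\uu\cdot\grad\uu$ and $\ff$ are bounded in $H^{s-1}$ by $C(\|\theta\|_s+\|\uu\|_s)$. For $|j|\leq s$, the commutator $[\partial^j,\nu]\Delta\uu$ is bounded in $L^2$ by $C(\|\theta\|_s+\|\grad\uu\|_s)$. Integration by parts then gives
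\begin{align*}
\frac d{dt}\|\uu\|_s^2+c\|\grad\uu\|_s^2&\leq C(\|\theta\|_s^2+\|\uu\|_s^2),\\
\frac d{dt}\|\theta\|_s^2&\leq C(\|\theta\|_s^2+\|\uu\|_s^2)+C\|\grad\uu\|_s\|\theta\|_s.
\end{align*}
Hence every $H^s$ norm stays bounded up to time $T$.
\end{proof}

\subsection{An almost transported quantity}
Set $m(\rho):=1/\nu(\rho)$ and $\ell(\rho):=(\rho m)'$. By \eqref{eq:H}, the functions $m$, $\rho m'$, $\ell$ and $\rho\ell'$ are bounded on $(0,\infty)$. Define
\begin{equation}\label{eq:Gdef}
G:=q+m\dv\uu+\ell\,\bb\cdot\uu.
\end{equation}

\begin{prop}[Evolution of $G$]\label{prop:G}
Strong solutions of \eqref{eq:gen} satisfy
\begin{equation}\label{eq:Gexact}
\begin{split}
D_tG={}&-\kappa q-m\,\partial_iu_j\partial_ju_i-\rho m'(\dv\uu)^2
-\ell\,\big(\uu\cdot\grad\dv\uu+u_ib_j\partial_iu_j\big)\\
&-\rho\ell'(\dv\uu)\,\bb\cdot\uu+m\dv\ff+\ell\,\bb\cdot\ff,
\end{split}
\end{equation}
with summation over repeated indices. Consequently,
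\begin{subequations}\label{eq:Gb}
\begin{align}
|G-q|&\leq C\big(|\grad\uu|+|\bb||\uu|\big),\label{eq:Gq}\\
|D_tG|&\leq\kappa|q|+C\big(|\grad\uu|^2+|\uu||\grad^2\uu|+|\uu||\bb||\grad\uu|+|\grad\ff|+|\bb||\ff|\big).\label{eq:DG}
\end{align}
\end{subequations}
\end{prop}
\begin{proof}
We have $\rho\cL\uu=\Delta(\rho\uu)-\uu\Delta\rho$. Take the divergence and use the mass equation twice:
\[
\dv(\rho\cL\uu)=-\partial_t(\rho q)-\dv(\rho q\uu)=-\rho D_tq.
\]
The momentum equation reads $\rho\cL\uu=\rho m(D_t\uu-\ff)+\kappa\grad\rho$. Therefore
\[
D_tq=-\kappa q-m\dv(D_t\uu-\ff)-\ell\,\bb\cdot(D_t\uu-\ff).
\]
Now differentiate \eqref{eq:Gdef} along particle paths, using
\[
D_t\dv\uu=\dv D_t\uu-\partial_iu_j\partial_ju_i,\qquad
D_tb_i=-\partial_i\dv\uu-b_j\partial_iu_j,\qquad D_t\rho=-\rho\dv\uu.
\]
The terms which contain $D_t\uu$ cancel, and \eqref{eq:Gexact} remains.
\end{proof}

\begin{rem}
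For the CS model, $\ell=0$ and $\nu_*\rho G=\dv\uu+\nu_*\Delta\rho$. The quadratic source is then the familiar $(\dv\uu)^2-\partial_iu_j\partial_ju_i$, divided by $\nu_*\rho$. For the MT model, $m=\ell=1/\nu_*$, and the term $\ell\,\bb\cdot\uu$ in \eqref{eq:Gdef} is essential. Without it the source would contain $\bb\cdot D_t\uu$, which carries three derivatives. Each quadratic term in \eqref{eq:Gexact} carries two, as does $q$ itself.
\end{rem}

\subsection{Local estimates}
In this subsection the constants depend only on $n,\kappa,\nu_0,\nu_1$ and the constant in \eqref{eq:f}. We write $[\cdot]_{1/2}$ for the H\"older seminorm in space.

\begin{lem}[The scale of the density]\label{lem:rho}
Let $r>0$ and $0<\sigma\leq1$. Assume that at some fixed time
\begin{equation}\label{eq:hypq}
|q|\leq4\sigma r^{-2}\ \text{ in }B_{2r}(\x),\qquad\text{and, if }\sigma<1,\quad|\theta|\leq2\sigma\ \text{ in }B_{2r}(\x).
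\end{equation}
Then $r|\bb|+r^{3/2}[\bb]_{1/2}\leq C\sigma$ in $B_r(\x)$.
\end{lem}
\begin{proof}
Rescale to $r=1$. The density is a positive solution of $\Delta\rho=q\rho$ with $|q|\leq4$. By Harnack's inequality \cite[Corollary 8.21]{GT}, we have $C^{-1}\leq\rho/\rho(\x)\leq C$ in $B_{3/2}(\x)$. Thus $g:=\rho/\rho(\x)-1$ satisfies $|\Delta g|\leq C\sigma$ there. It also satisfies $|g|\leq C\sigma$; when $\sigma<1$ this follows from the bound on $\theta$. Interior $W^{2,p}$ estimates \cite[Theorem 9.11]{GT} give $\|g\|_{C^{1,1/2}(B_1)}\leq C\sigma$. It remains to note that $\bb=\grad g/(1+g)$.
\end{proof}

For the velocity we use the Schauder estimate with coefficients that are only measurable in time \cite{Lie,Lor}. Let
\[
w_\tau=\tilde a\Delta w+\tilde\bb\cdot\grad w+\tilde c\,w+F,
\]
where $\tilde a$ is bounded below by a positive constant and $\tilde a,\tilde\bb,\tilde c$ are bounded in $L^\infty_\tau C^{1/2}_\x$. Then the $L^\infty_\tau C^{5/2}_\x$ norm of $w$ in an interior cylinder is bounded by a constant times $\|w\|_{L^\infty}+\|F\|_{L^\infty_\tau C^{1/2}_\x}$. The estimate holds up to the initial time if the $C^{5/2}$ norm of the initial value is added on the right.

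\begin{lem}[The scale of the velocity]\label{lem:u}
Let $0\leq t_0\leq t<T_c$ and $0<r\leq1$, and set $I=[\max\{t_0,t-r^2/\nu_0\},t]$. Assume that \eqref{eq:hypq} holds at all times in $I$. Let $U\leq1/r$ be a bound for $|\uu|$ in $B_r(\x)\times I$, and in $\RR^n\times I$ if $\ff\neq0$. If $t_0\in I$, assume also that $\|\uu(\cdot,t_0)\|_{C^{5/2}(B_r(\x))}\leq U$. Then, at time $t$,
\[
r|\grad\uu|+r^2|\grad^2\uu|+r^{5/2}[\grad^2\uu]_{1/2}\leq C(U+\kappa\sigma r)\qquad\text{in }B_{r/2}(\x).
\]
\end{lem}
\begin{proof}
Let $\bar\nu(t'):=\nu(\rho(\x,t'))\geq\nu_0$ be the value of $\nu$ at the center. Rescale space by $r$ and introduce the time $d\tau=r^{-2}\bar\nu\,dt'$. In this time, $I$ has length at least $1$ unless it starts at $t_0$. In the unit ball the velocity equation becomes
\[
\uu_\tau=\tilde a\Delta\uu+2\tilde a\,(r\bb)\cdot\grad\uu-\kappa r\tilde a\,(r\bb)+\frac{r^2}{\bar\nu}\ff-\frac r{\bar\nu}\uu\cdot\grad\uu,\qquad\tilde a:=\frac{\nu(\rho)}{\bar\nu}.
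\]
By \eqref{eq:H} we have $|\grad\log\nu|\leq\nu_1|\bb|$ in the original variables. Lemma \ref{lem:rho} therefore shows that $\tilde a$ is bounded above and below and is Lipschitz in space, and that $\|r\bb\|_{C^{1/2}}\leq C\sigma$. The term $\ff$ is controlled by \eqref{eq:f}.

We treat the last term as a source. Let $X$ be the $L^\infty_\tau C^{5/2}_\x$ norm of $\uu$ in a given cylinder. Since $rU\leq1$, interpolation bounds the $C^{1/2}$ norm of this term in the same cylinder by $CU+CU^{2/5}X^{3/5}$. It is thus absorbed by Young's inequality and the usual iteration over concentric cylinders. The Schauder estimate, applied on the last unit of $\tau$-time or from the initial time, yields the claim.
\end{proof}

\section{Bounded solutions remain strong}\label{sec:bounded}

We now show that a bound on the velocity controls all derivatives.

\begin{prop}[Linear growth estimate]\label{prop:gron}
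Let $T\leq T_c$. Let $U(t)$ be a continuous function on $[0,T)$ such that $\kappa\leq U\leq\bar U$,
\[
|\uu(\cdot,t')|\leq U(t)\ \text{ for }\max\{0,t-1/\nu_0\}\leq t'\leq t,\qquad
\|\uu_0\|_{C^{5/2}}\leq U(t)\ \text{ for }t\leq1/\nu_0.
\]
Define
\[
\Lambda(t):=\max\Big\{1,\ \bar U,\ \sup_{t'\leq t}\|q(\cdot,t')\|_{L^\infty}^{1/2}\Big\}.
\]
Then, for $t<T$,
\begin{equation}\label{eq:scales}
|\bb|\leq C\Lambda,\qquad|\grad\uu|\leq CU\Lambda,\qquad|\grad^2\uu|\leq CU\Lambda^2,
\end{equation}
and
\begin{equation}\label{eq:Lam}
\Lambda(t)\leq C\exp\Big(C\int_0^tU(t')dt'\Big).
\end{equation}
The constants may depend on $\bar U$ and on the initial data, but not on $t$.
\end{prop}
\begin{proof}
Apply lemmas \ref{lem:rho} and \ref{lem:u} at every point, with $t_0=0$, $\sigma=1$ and $r=1/\Lambda(t)$. Since $\kappa r\leq U$, this gives \eqref{eq:scales}. By \eqref{eq:f} we also have $|\ff|\leq CU$ and $|\grad\ff|\leq CU\Lambda$. Insert these bounds in \eqref{eq:Gb}, and use $\kappa\leq U\leq\bar U$:
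\[
|G-q|\leq C\Lambda,\qquad |D_tG|\leq CU\Lambda^2.
\]
Integration along particle paths gives
\[
\|q(\cdot,t)\|_{L^\infty}\leq C+C\Lambda(t)+C\int_0^tU\Lambda^2dt'.
\]
The right-hand side is nondecreasing in $t$. After increasing $C$, it therefore bounds $\Lambda^2(t)$ as well. Absorbing the term $C\Lambda$, we obtain $\Lambda^2\leq C+C\int_0^tU\Lambda^2dt'$, and \eqref{eq:Lam} follows from Gronwall's inequality.
\end{proof}

Choose $U$ to be a large constant. Proposition \ref{prop:gron} and lemma \ref{lem:cont} then yield
\begin{equation}\label{eq:crit}
T_c<\infty\quad\Longrightarrow\quad\sup_{t<T_c}\|\uu(\cdot,t)\|_{L^\infty}=\infty.
\end{equation}
If $\kappa=0$, the maximum principle gives $|\uu|\leq\|\uu_0\|_{L^\infty}$. This already proves global regularity in the pressure-less case, for both \eqref{eq:main} and \eqref{eq:hybrid}.

\section{The velocity remains bounded in the presence of pressure}\label{sec:pressure}

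In this section we consider \eqref{eq:main}, so that $\ff=0$.

\subsection{Pressure as an alignment force}
Since $\cL\x=2\bb$, the shifted velocity $\z:=\uu-\frac\kappa2\x$ satisfies
\begin{equation}\label{eq:z}
D_t\z=\nu(\rho)\cL\z-\frac\kappa2\uu.
\end{equation}
In a ball of radius $R$, the maximum principle for \eqref{eq:z} bounds $\uu$ by a multiple of $R$, whatever the size of $\bb$. To use it we need boundary values. We will show that the region where the solution is large expands at a speed proportional to $\|\uu\|_{L^\infty}$. The radius and the velocity then grow at most exponentially.

The size of the solution in the far field is measured by
\[
S(R,t):=\sup_{|\x|\geq R}\big(|\theta|+|\bb|+|q|\big)(\x,t)+\|\uu(\cdot,t)\|_{C^{5/2}(\{|\x|\geq R\})}.
\]

\begin{prop}[Confinement]\label{prop:step}
There exist $\delta>0$, $k\geq4$ and $K\geq1$, depending only on $n$, $\kappa$ and the function $\nu$, with the following property. Let $0<\eta\leq1/4$ and $R\geq1/\eta$, and assume that at some time $t_0<T_c$,
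\[
\|\uu(\cdot,t_0)\|_{L^\infty}\leq R,\qquad S(R,t_0)\leq\eta/4.
\]
Then for all $t\in[t_0,t_0+\delta]$ with $t<T_c$,
\[
\|\uu(\cdot,t)\|_{L^\infty}\leq kR,\qquad S(kR,t)\leq K\eta/4.
\]
\end{prop}

\subsection{Proof of proposition \ref{prop:step}}
Shift time so that $t_0=0$. Set $k:=4(1+3\kappa)$ and $V:=kR$. We will choose a large constant $A\geq16$, and then a large constant $M\geq2k$. Let $\delta:=1/M$. Constants $C$ are independent of $A,M,R,\eta$, and constants $C_A$ may depend on $A$.

For $0\leq t\leq\delta$ define
\[
d:=|\x|-R(1+Mt),\qquad \Omega:=\{d>0\},\qquad\Omega':=\Big\{d\geq\frac1{2V}\Big\},
\]
and, in $\Omega$,
\[
w:=\eta(1+Mt)+\frac1d,\qquad\bar w:=1+w,\qquad\cU:=\min\{V,w\},\qquad W:=\eta+\frac R{d^2}.
\]
We argue by continuity. Assume that on some interval $[0,t_1]$, with $t_1\leq\delta$ and $t_1<T_c$,
\begin{subequations}\label{eq:boot}
\begin{alignat}{2}
|\uu|&\leq V&\quad&\text{in }\RR^n,\label{eq:b1}\\
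|\uu|\leq w,\qquad|q|&\leq Aw\bar w&&\text{in }\Omega,\label{eq:b2}\\
|\theta|&\leq\min\{w,1\}&&\text{in }\Omega'.\label{eq:b3}
\end{alignat}
\end{subequations}
These bounds hold at $t=0$. We will prove that they hold on $[0,t_1]$ with an extra factor $1/2$. The right-hand sides are at least $\eta$ and are nondecreasing in $t$, the domains shrink with $t$, and $(\theta,q,\uu)$ is continuous in time in the uniform norm. It will follow that \eqref{eq:boot} holds for all $t\leq\delta$ with $t<T_c$.

\smallskip
\textit{Step 1: properties of the weights.} By \eqref{eq:b1} and $M\geq2k$, we have $D_td\leq-MR/2$. Hence a particle path which ends in $\Omega$, or in $\Omega'$, lies in that set at all earlier times. Moreover,
\begin{equation}\label{eq:Dw}
D_t\frac1d\geq\frac{MR}{2d^2},\qquad D_tw\geq\frac M2W.
\end{equation}
Since $\eta R\geq1$, we have $1/d\leq W$, and so $w\leq3W$. We claim that
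\begin{equation}\label{eq:W}
w+(\cU+\cU^2)\bar w\leq CW.
\end{equation}
If $w\leq1$, the left-hand side is at most $5w$. If $w>1$, then $w\leq2/d$ because $\eta(1+Mt)\leq1/2$, and $(\cU+\cU^2)\bar w\leq4Vw^2\leq16kR/d^2$. This proves \eqref{eq:W}.

\smallskip
\textit{Step 2: derivative bounds in $\Omega$.} Fix $(\x,t)\in\Omega$, and let
\[
r:=\frac1{\sqrt A\,\bar w},\qquad\sigma:=\min\{w,1\},
\]
where $w$ is evaluated at $(\x,t)$. Then $2r\leq d/2$. In the cylinder $B_{2r}(\x)\times[0,t]$, the function $d$ is therefore at least $d(\x,t)/2$, and the function $w$ is at most $2w(\x,t)$.

Since $w\leq\sigma\bar w$, assumption \eqref{eq:b2} gives $|q|\leq4Aw\bar w\leq4\sigma r^{-2}$ in this cylinder. If $\sigma<1$, then $d(\x,t)>1$. The cylinder then lies in $\Omega'$, and \eqref{eq:b3} gives $|\theta|\leq2\sigma$. Thus \eqref{eq:hypq} holds.

In the same cylinder $|\uu|\leq2\cU\leq1/r$. The initial norm of $\uu$ is at most $\eta\leq\cU$, and $\sigma r\leq\cU$. Lemmas \ref{lem:rho} and \ref{lem:u}, together with $\sigma\bar w\leq2w$, now give
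\begin{equation}\label{eq:der}
|\bb|\leq C\sqrt A\,w,\qquad|\grad\uu|\leq C\sqrt A\,\cU\bar w,\qquad|\grad^2\uu|\leq CA\,\cU\bar w^2\qquad\text{in }\Omega.
\end{equation}

\smallskip
\textit{Step 3: the bound on $q$.} By \eqref{eq:DG}, \eqref{eq:der}, \eqref{eq:W} and \eqref{eq:Dw},
\[
|D_tG|\leq C_A\big(w\bar w+\cU^2\bar w^2\big)\leq C_A\bar wW\leq\frac{C_A}MD_t(w\bar w).
\]
Initially $|G|\leq C\eta$ in $\Omega$. Integration along particle paths gives $|G|\leq(C+C_A/M)w\bar w$. By \eqref{eq:Gq} and \eqref{eq:der} we have $|G-q|\leq C\sqrt A\,w\bar w$. Therefore
\[
|q|\leq\Big(C+C\sqrt A+\frac{C_A}M\Big)w\bar w.
\]
We now fix $A$ so that $C+C\sqrt A\leq A/4$. For large $M$ we obtain $|q|\leq\frac12Aw\bar w$.

\smallskip
\textit{Step 4: the bound on $\theta$.} We have $|D_t\theta|\leq C_A\cU\bar w$ in $\Omega$. By \eqref{eq:W} and \eqref{eq:Dw}, this is at most $(C_A/M)D_tw$. Hence, for large $M$,
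\[
|\theta|\leq\frac\eta4+\frac{C_A}Mw\leq\frac w2.
\]
We also have $\cU\bar w\leq C(1+d^{-2})$. Along a particle path which ends in $\Omega'$, the first inequality in \eqref{eq:Dw} gives
\[
\int_0^t\frac{dt'}{d^2}\leq\frac2{MR}\cdot2V=\frac{4k}M.
\]
Since $t\leq1/M$, it follows that $|\theta|\leq\eta/4+C_A/M\leq1/2$ in $\Omega'$ for large $M$.

\smallskip
\textit{Step 5: the velocity in $\Omega$.} In $\Omega\setminus\Omega'$ and on the lateral boundary of $\Omega'$ we have $|\uu|\leq V\leq w/2$. Inside $\Omega'$ we use $w/2$ as a barrier.

There $\nu(\rho)\leq C$ by \eqref{eq:b3}, and $1/d\leq w\leq CR$. Also $|\grad w|=d^{-2}$ and $|\Delta w|\leq2d^{-3}+nd^{-2}$. By \eqref{eq:der} and \eqref{eq:W},
\[
\nu|\cL w|+2\kappa\nu|\bb|\leq C_A\Big(\frac R{d^2}+w\Big)\leq C_AW.
\]
In view of \eqref{eq:Dw}, for large $M$ we have
\[
(D_t-\nu\cL)\frac w2>\kappa\nu|\bb|\geq(D_t-\nu\cL)(\uu\cdot\ee)\qquad\text{in }\Omega',
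\]
for every unit vector $\ee$. The inequality $\uu\cdot\ee\leq w/2$ holds at $t=0$. It also holds near spatial infinity, where $\uu\to0$ and $w\geq\eta$. By the maximum principle, $|\uu|\leq w/2$ in $\Omega$.

\smallskip
\textit{Step 6: the velocity in the interior.} If $|\x|\geq3R$, then $d\geq R\geq1/\eta$, so $|\uu|\leq w\leq3\eta\leq R$. On the parabolic boundary of $\{|\x|\leq3R\}\times[0,t_1]$ we thus have $|\z|\leq R+\frac32\kappa R$. Apply the maximum principle to the components $\z\cdot\ee$ in \eqref{eq:z}. Inside this cylinder we find $|\z|\leq R+\frac32\kappa R+\frac\kappa2V\delta$, and hence
\[
|\uu|\leq(1+3\kappa)R+\frac\kappa2V\delta\leq\frac V2,
\]
provided $M\geq2\kappa$.

\smallskip
Steps 3--6 improve all the bounds in \eqref{eq:boot} by the factor $1/2$, so \eqref{eq:boot} holds on the whole interval. In particular $|\uu|\leq kR$. For $|\x|\geq3R$ we have $w\leq3\eta<1$, and the radius $r$ of step 2 is comparable to $A^{-1/2}$. The bounds \eqref{eq:boot} and lemmas \ref{lem:rho} and \ref{lem:u} then give $S(kR,t)\leq C_A\eta$. This completes the proof. \qed

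\subsection{Global regularity}

\begin{proof}[Proof of theorem \ref{thm:main}]
Suppose that $T_c<\infty$. Choose an integer $J>T_c/\delta$ and set $\eta_0:=\frac14K^{-J}$. By \eqref{eq:IC}, the functions $\theta_0$, $\uu_0$ and all their derivatives tend to zero at infinity. We can therefore choose $R_0\geq\max\{1/\eta_0,\|\uu_0\|_{L^\infty}\}$ such that $S(R_0,0)\leq\eta_0/4$.

Apply proposition \ref{prop:step} successively at the times $j\delta<T_c$, with $R=k^jR_0$ and $\eta=K^j\eta_0$. The conditions $\eta\leq1/4$ and $R\eta\geq1$ hold at every step. We conclude that $|\uu|\leq k^JR_0$ on $[0,T_c)$, which contradicts \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:CS}]
System \eqref{eq:CSlocal} is \eqref{eq:main} with $\nu(\rho)=\nu_*\rho$ and $\kappa=2p_0/\nu_*$. Suppose that $T_c<\infty$ and that $\rho\geq\rho_->0$ on $[0,T_c)$. Choose a smooth positive function $\tilde\nu$ which equals $\nu_*\rho$ for $\rho\geq\rho_-/2$ and is constant near $\rho=0$. It satisfies \eqref{eq:H}.

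By uniqueness, our solution coincides on $[0,T_c)$ with the global solution which theorem \ref{thm:main} provides for $\tilde\nu$. That solution satisfies $\rho\geq\rho_-/2$ for some time beyond $T_c$. It therefore extends the solution of \eqref{eq:CSlocal}, a contradiction.
\end{proof}

\section{Strong solutions exist and flock}\label{sec:flock}

\begin{proof}[Proof of theorem \ref{thm:flock}]
Global existence was proved at the end of section \ref{sec:bounded}. For the decay of the velocity we use the diameter estimate of \cite{TT}, which the local term does not affect.

Fix a unit vector $\ee$, and let $g_+(t)$ and $g_-(t)$ be the maximum and the minimum of $g=\uu\cdot\ee$. We have $\cL g\leq0$ at a maximum and $\cL g\geq0$ at a minimum. For both kernels, $a(\x,\y)\geq a_-:=\mu/\int\rho_0$. Hence, for almost every $t$,
\[
\frac{dg_+}{dt}\leq a_-\int(g-g_+)\rho\,d\y\leq0,\qquad
\frac{dg_-}{dt}\geq a_-\int(g-g_-)\rho\,d\y\geq0.
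\]
Subtracting, we get $\frac d{dt}(g_+-g_-)\leq-\mu(g_+-g_-)$. The convex hulls of the ranges of $\uu(\cdot,t)$ are thus nested, and they shrink to a point $\uu_\infty$ at the rate $e^{-\mu t}$.

System \eqref{eq:hybrid} is Galilean invariant, so we may assume that $\uu_\infty=0$. Proposition \ref{prop:gron} then applies with $U(t)=Ce^{-\mu t}$. This function is integrable, so $\Lambda$ is bounded uniformly in time. By \eqref{eq:scales},
\[
\|\uu(\cdot,t)\|_{C^2}\leq Ce^{-\mu t},\qquad|\theta_t|=|\uu\cdot\bb+\dv\uu|\leq Ce^{-\mu t}.
\]
Therefore $\theta$ converges uniformly to a bounded limit $\log\rho_\infty$, at the rate $e^{-\mu t}$. By lemma \ref{lem:rho}, $\bb$ is bounded in $C^{1/2}$ uniformly in time, so $\rho_\infty\in C^{1,1/2}$.
\end{proof}

\section{The short-range Motsch-Tadmor system}\label{sec:short}

\begin{proof}[Proof of theorem \ref{thm:short}]
We use the notation
\[
\delta_\hh g(\x):=\frac{g(\x+\eps\hh)-g(\x)}\eps,\qquad
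\langle\,\cdot\,\rangle:=\int(\,\cdot\,)\,\phi(|\hh|)d\hh,\qquad
\Delta_\eps:=-\frac12\langle\delta_{-\hh}\delta_\hh\rangle.
\]
The adjoint of $\delta_\hh$ is $\delta_{-\hh}$, and $\|\delta_\hh g\|_{s-1}\leq|\hh|\|g\|_s$. The alignment force in \eqref{eq:eps} equals
\[
\mathcal A_\eps(\rho,\uu)=\frac\rho{\Phi}\Delta_\eps\uu+\frac1{\Phi}\langle\delta_\hh\rho\,\delta_\hh\uu\rangle,\qquad\Phi:=\langle\rho(\cdot+\eps\hh)\rangle.
\]
For the smooth solution $(\rho,\uu)$ of \eqref{eq:MTlocal}, Taylor expansion and the evenness of $\phi$ give
\begin{equation}\label{eq:cons}
\|\mathcal A_\eps(\rho,\uu)-\nu_*\cL\uu\|_s\leq C\eps^2\qquad\text{on }[0,T].
\end{equation}

For fixed $\eps$, \eqref{eq:eps} is a symmetrizable hyperbolic system in $(\log\rho,\uu)$ with a nonlocal term of order zero. Its strong solution persists as long as the $H^s$ norm stays bounded. Set
\[
\vartheta:=\log\rho_\eps-\log\rho,\quad\vv:=\uu_\eps-\uu,\quad
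E:=c^2\|\vartheta\|_s^2+\|\vv\|_s^2,\quad\mathcal D:=\langle\|\delta_\hh\vv\|_s^2\rangle.
\]
We work on a time interval on which $E\leq1$. There $\rho_\eps$ and its average $\Phi_\eps$ are bounded above and below, and $g:=\rho_\eps-\rho$ satisfies $\|g\|_s\leq CE^{1/2}$. We decompose
\[
\mathcal A_\eps(\rho_\eps,\uu_\eps)-\mathcal A_\eps(\rho,\uu)
=\gamma\Delta_\eps\vv+\langle\beta_\hh\,\delta_\hh g\rangle+\mathcal E,\qquad
\gamma:=\frac{\rho_\eps}{\Phi_\eps},\quad\beta_\hh:=\frac{\delta_\hh\uu_\eps}{\Phi_\eps},
\]
where
\[
\mathcal E=\frac1{\Phi_\eps}\langle\delta_\hh\rho\,\delta_\hh\vv\rangle
+\Big(\gamma-\frac\rho\Phi\Big)\Delta_\eps\uu
+\Big(\frac1{\Phi_\eps}-\frac1\Phi\Big)\langle\delta_\hh\rho\,\delta_\hh\uu\rangle.
\]
Since $H^s$ is an algebra, $\|\mathcal E\|_s\leq C(E^{1/2}+\mathcal D^{1/2})$. We apply $\partial^j$, $|j|\leq s$, to the other two terms and pair the result with $\partial^j\vv$.

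For the first term, summation by parts gives
\[
\int\gamma\Delta_\eps\partial^j\vv\cdot\partial^j\vv\,d\x\leq-c_0\langle\|\delta_\hh\partial^j\vv\|_{L^2}^2\rangle+C\mathcal D^{1/2}E^{1/2},\qquad c_0>0.
\]
The commutator $[\partial^j,\gamma]\Delta_\eps\vv$ is bounded in $L^2$ by $C\|\Delta_\eps\vv\|_{s-1}\leq C\mathcal D^{1/2}$.

For the second term, $\|\beta_\hh\|_{W^{1,\infty}}\leq C$ and $\|\beta_\hh\|_s\leq C(1+\|\delta_\hh\vv\|_s)$. Hence $[\partial^j,\beta_\hh]\delta_\hh g$ is bounded in $L^2$ by $C(1+\|\delta_\hh\vv\|_s)E^{1/2}$. In the remaining part we move the difference quotient away from $g$:
\[
\Big|\int\delta_\hh\partial^jg\;\beta_\hh\cdot\partial^j\vv\,d\x\Big|
=\Big|\int\partial^jg\;\delta_{-\hh}(\beta_\hh\cdot\partial^j\vv)\,d\x\Big|
\leq CE^{1/2}\big(E^{1/2}+\|\delta_{-\hh}\vv\|_s\big).
\]

The transport terms contribute at most $CE$. The terms $c^2\grad\vartheta$ and $\dv\vv$ cancel in the energy. Together with \eqref{eq:cons}, these estimates give
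\[
\frac{dE}{dt}+2c_0\mathcal D\leq CE+CE^{1/2}\mathcal D^{1/2}+C\eps^2E^{1/2},
\]
with constants independent of $\eps$. Thus $\frac d{dt}E\leq CE+C\eps^4$. Since $E(0)=0$, we obtain $E\leq C\eps^4$. For small $\eps$ this is less than $1$, so the solution exists and obeys this estimate on all of $[0,T]$.
\end{proof}

\end{document}
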